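\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\theoremstyle{definition}
\newtheorem{df}[prop]{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\E}{\mathbf{E}}
\DeclareMathOperator{\Dev}{\mathsf{Dev}}
\DeclareMathOperator{\Aut}{\mathsf{Aut}}

\begin{document}
\title{On the number of skew Hadamard difference sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $v=p^n$, where $p\equiv3\pmod 4$ is prime and $n\ge3$ is odd. In the elementary abelian group of order $v$ we construct $\exp(\Omega(\sqrt{v/p}))$ skew Hadamard difference sets with pairwise non-isomorphic designs, and $v^{\Omega(\sqrt v)}$ of them when $p$ is fixed. We also prove that their total number is $\exp(o(v/p))$.
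\end{abstract}
\maketitle

\section{Introduction}

For about seventy years the Paley sets were the only known abelian skew Hadamard difference sets (see Section 2 for definitions). Since the work of Ding and Yuan \cite{DY} many further families have been found. The papers \cite{FX,CF2,Mo1,Mo2} contain cyclotomic and recursive constructions, together with surveys. All known abelian examples lie in elementary abelian groups, of order $v=p^n$ with $p\equiv3\pmod4$ and $n=2m+1$. Let $\cN(v)$ be the number of non-isomorphic designs which arise from the skew Hadamard difference sets in such a group. For $n=1$ there is only the Paley design, so we assume $n\geq 3$.

Our starting point is Muzychuk's theorem \cite{Mu} that $\cN(q^3)\ge 2^{q+1}/q^4$ for each prime power $q\equiv3\pmod4$. His construction was generalized in \cite{CF1}, but we know of no larger count in the literature. The logarithm of this bound is about $v^{1/3}$, and it requires $3\mid n$. (Turyn's product \cite{Tu} gives a skew Hadamard difference set in $\F_p^n$ made of $O(1.62^n)$ pieces. Changing their signs improves on $v^{1/3}$ when $p=3$, but does not get past $v^{0.44}$.)

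Our first main result (Theorem~\ref{main1}) raises the exponent $1/3$ to $1/2$ and holds for all odd $n\ge3$. It implies that
$$
\log_2\cN(v)\ \ge\ \tfrac13\sqrt{v/p}-O(\log^3v),
$$
where $\frac13$ may be replaced by $1-o(1)$ as $p\to\infty$. For fixed $p$ it gives more:
$$
\cN(v)\ \ge\ v^{c_p\sqrt v}\quad\text{for some } c_p>0\text{ and all large }n.
$$
Up to the constant, this is the growth of the best known lower bounds for Hadamard difference sets in elementary abelian $2$-groups, that is, for bent functions \cite{PTT,Ha}. For $v=q^3$ with $q=p^r$, Muzychuk's exponent $p^r$ is replaced by at least a constant multiple of $p^{(3r-1)/2}$. For $v=p^3$ the two lower bounds have the same leading term.

Our second main result (Theorem~\ref{main2}) is an upper bound. The squares of $\F_p$ are multipliers, so there are at most $2^{(v-1)/(p-1)}$ skew Hadamard difference sets. We prove that the logarithm of their number is in fact
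$$
O\bigl(p^{\,n-1-\sqrt n/60}\log^2v\bigr),\qquad\text{and}\qquad O\bigl(p^{7/4}\log^2p\bigr)\ \text{ if } n=3 .
$$
The lower and upper bounds do not meet, and the true order of $\log\cN(v)$ remains open.

The construction begins with Turyn's product, written as a product of $2\times2$ matrices. We replace its largest part by a signed sum of subspaces of $R^2$, where $R=\F_p[z]/(z^m)$. Lines over a chain ring were used for partial difference sets by Davis \cite{Da} and by Leung and Ma \cite{LM}. The factor $\log v$ comes from regrouping subspaces of Maiorana--McFarland type along affine lines; a similar idea is used for bent functions in \cite{PTT}. The upper bound rests on the reverse Minkowski theorem of Regev and Stephens-Davidowitz \cite{RS}.

\section{Preliminaries}

Throughout, $p\equiv3\pmod4$ is a prime, $m\ge1$, $n=2m+1$, $v=p^n$, and $V$ is an $n$-dimensional space over $\F_p$. We write $\eta$ for the Legendre symbol (with $\eta(0)=0$), $\delta$ for the indicator function of $0\in\F_p$, and $\psi(t)=e^{2\pi it/p}$. The Gauss sum $\gamma=\sum_t\eta(t)\psi(t)$ satisfies $\gamma^2=-p$ and $\sum_t\eta(t)\psi(at)=\gamma\eta(a)$.

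\subsection{Difference sets and Fourier transforms}
On an $\F_p$-space with a non-degenerate symmetric bilinear form we put $\widehat f(a)=\sum_xf(x)\psi(\langle a,x\rangle)$. The indicator function of a subspace $L$ has transform $\widehat{\one_L}=|L|\one_{L^\perp}$.

A subset $D\subset V$ is \emph{skew} if $V$ is the disjoint union of $\{0\}$, $D$ and $-D$. It is a \emph{skew Hadamard difference set} (SHDS) if, in addition, each non-zero vector is a difference of two elements of $D$ in exactly $(v-3)/4$ ways. The translates of $D$ are then the blocks of a symmetric design $\Dev(D)$. We identify $D$ with the function which is $0$ at $0$, is $1$ on $D$, and is $-1$ elsewhere. The following criterion is standard.

\begin{prop}\label{crit}
A function $f:V\to\{0,\pm1\}$ which vanishes exactly at $0$ is an SHDS iff $\widehat f(a)=\pm p^m\gamma$ for all $a\neq0$. In this case $f(tx)=\eta(t)f(x)$ for all $t\in\F_p$ and $x\in V$.
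\end{prop}
\begin{proof}
Let $D=f^{-1}(1)$. A skew set $D$ is an SHDS iff $|\widehat{\one_D}(a)|^2=(v+1)/4$ for all $a\ne0$. For skew $D$ the function $\widehat f$ is purely imaginary, and $\widehat{\one_D}(a)=(\widehat f(a)-1)/2$ for $a\neq0$. So the condition reads $\widehat f(a)=\pm\sqrt{-v}=\pm p^m\gamma$. Conversely, if $\widehat f(a)=\pm p^m\gamma$ for all $a\neq 0$, then $\widehat f(0)=0$ by Parseval's identity. Hence $\widehat f$ is purely imaginary, $f$ is odd, and $D$ is skew.

For $t\ne0$ the Galois automorphism $\psi(1)\mapsto\psi(t)$ multiplies $\gamma$ by $\eta(t)$. Thus $\widehat f(ta)=\eta(t)\widehat f(a)$, and Fourier inversion gives the last claim.
\end{proof}

\begin{df}
A function $f$ has \emph{type} $(S,S',c)$ if $f$ takes values $\pm1$ on $S$ and vanishes outside $S$, while $\widehat f$ takes values $\pm c$ on $S'$ and vanishes outside $S'$.
\end{df}

\subsection{Lattices}
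The determinant of a lattice is its covolume in its own span. This subsection is needed only for the upper bound.

\begin{thm}[{\cite[Theorem 1.2]{RS}}]\label{RM}
Let $\Lambda\subset\R^N$ be a lattice all of whose sublattices have determinant at least $1$. Then $\sum_{y\in\Lambda}e^{-\pi t^2\|y\|^2}\le3/2$, where $t=10(\ln N+2)$.
\end{thm}

\begin{prop}\label{count}
Let $\Lambda\subset\R^N$ be a lattice of full rank, preserved by a finite group of isometries which acts irreducibly on $\R^N$. Then the number of $y\in\Lambda$ with $\|y\|^2\le N$ is at most
$$
\tfrac32\exp\bigl(100\pi(\ln N+2)^2N\det(\Lambda)^{-2/N}\bigr).
$$
\end{prop}
\begin{proof}
We use the standard semistability argument (see \cite{Gr}). Let $\mu$ be the minimum of $\det(A)^{1/\operatorname{rank}A}$ over the non-zero sublattices $A$ of $\Lambda$. Sublattices attaining $\mu$ are primitive. For primitive $A,B$ one has $\det(A\cap B)\det(A+B)\le\det A\det B$, where $\det\{0\}=1$. Hence, if $A$ and $B$ attain $\mu$, then so does $A+B$. In particular, the sum of the images of $A$ under the group attains $\mu$. This sum is invariant, so it has full rank. Being primitive, it equals $\Lambda$. Thus $\mu=\det(\Lambda)^{1/N}$, and the claim follows from Theorem~\ref{RM} applied to $\mu^{-1}\Lambda$.
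\end{proof}

\section{The space $W$ and Turyn's matrices}

Let $R=\F_p[z]/(z^m)$. For $x=\sum_{i<m}x_iz^i\in R$ put $\rho(x)=x_{m-1}$. The form $\rho(xy)$ on $R$ is non-degenerate. We equip $W=R^2$ with the form
$$
\langle(x,y),(a,b)\rangle=\rho(xb+ya).
$$
The coordinates of $\xi=(x,y)$ are listed in the order
$$
(\xi_1,\dots,\xi_{2m})=(y_0,x_0,y_1,x_1,\dots,y_{m-1},x_{m-1}),
$$
so that $\langle\xi,\alpha\rangle=\sum_i\xi_i\alpha_{2m+1-i}$. Let $X_0$ (respectively $X_1$) be the set of non-zero vectors whose first non-zero coordinate has odd (respectively even) index. Then
\begin{equation}\label{X0}
X_0\cup\{0\}=\{(x,y)\,|\,x\in yR\}.
\end{equation}

Consider the following matrices, with rows and columns indexed by $0,1$:
$$
A(t)=\begin{pmatrix}\eta(t)&\delta(t)\\1&0\end{pmatrix},\qquad
M(\xi)=A(\xi_{2m})\cdots A(\xi_2)A(\xi_1).
$$
(The trace of such a product with an odd number of factors is Turyn's construction.)

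\begin{prop}\label{uw}
The function $u=M_{01}$ has type $(X_1,X_0,p^{m-1}\gamma)$. The function $w=M_{10}$ has type $(X_0,X_1,p^m\gamma)$. The function $M_{11}$ has type $(X_1\cup\{0\},X_1\cup\{0\},p^m)$, with $M_{11}(0)=1$ and $\widehat{M_{11}}(0)=p^m$.
\end{prop}
\begin{proof}
Each row of $A(t)$ has exactly one non-zero entry, and this entry is $\pm1$. The same is therefore true of every product of these matrices. For $t\ne0$ column $1$ of $A(t)$ is zero, while right multiplication by $A(0)$ interchanges the columns. Consequently, for $\xi\in X_j$, column $j$ of $M(\xi)$ has entries $\pm1$ and the other column is zero. Also $M(0)=I_2$. This gives the three supports.

Now put
$$
B(t)=\begin{pmatrix}\eta(t)&-\delta(t)\\1&0\end{pmatrix},\qquad
M'(\alpha)=B(\alpha_{2m})\cdots B(\alpha_1),\qquad
P=\begin{pmatrix}1&0\\0&\gamma\end{pmatrix}.
$$
The entries of $M'$ agree with those of $M$ up to sign, and $M'(0)=(-1)^mI_2$. Taking transforms entrywise, we get
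$$
\widehat A(t)=\begin{pmatrix}\gamma\eta(t)&1\\p\delta(t)&0\end{pmatrix}=\gamma PB(t)^{T}P^{-1},
$$
and hence
$$
\widehat M(\alpha)=\widehat A(\alpha_1)\cdots\widehat A(\alpha_{2m})=\gamma^{2m}PM'(\alpha)^TP^{-1}.
$$
So $\widehat{M_{01}}=\gamma^{2m-1}M'_{10}$, $\widehat{M_{10}}=\gamma^{2m+1}M'_{01}$ and $\widehat{M_{11}}=\gamma^{2m}M'_{11}$, as required.
\end{proof}

We take $V=\F_p\times W$, with the form $st+\langle\xi,\alpha\rangle$.

\begin{prop}\label{glue}
If $g$ has type $(X_0\cup\{0\},X_0\cup\{0\},p^m)$, then
$$
f(s,\xi)=\eta(s)g(\xi)+\delta(s)w(\xi)+u(\xi)
$$
is an SHDS in $V$. Distinct functions $g$ give distinct functions $f$.
\end{prop}
\begin{proof}
The supports of the three summands are $\F_p^*\times(X_0\cup\{0\})$, $\{0\}\times X_0$ and $\F_p\times X_1$. They partition $V\setminus\{0\}$. Next,
$$
\widehat f(t,\alpha)=\gamma\eta(t)\widehat g(\alpha)+\widehat w(\alpha)+p\delta(t)\widehat u(\alpha).
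$$
Here the supports are $\F_p^*\times(X_0\cup\{0\})$, $\F_p\times X_1$ and $\{0\}\times X_0$, and each summand equals $\pm p^m\gamma$ on its support. So Proposition~\ref{crit} applies. Finally, $g(\xi)=f(1,\xi)-u(\xi)$.
\end{proof}

\section{Skew Hadamard difference sets from packings of lines}

We now produce many functions $g$ as in Proposition~\ref{glue}. Let $W^\times\subset X_0$ be the set of pairs $(x,y)$ in which $y$ is a unit. For a subspace $L$ write $L^\times=L\cap W^\times$. For $c\in\F_p$ and $C\subseteq\F_p$ put
$$
Z_c=\{(x,y)\in W^\times\,|\,\rho(x/y)=c\},\qquad Z_C=\bigcup_{c\in C}Z_c,\qquad Z=Z_{\F_p^*}.
$$

\subsection{The fixed part of $g$}

\begin{prop}\label{g0}
Let $Y=(X_0\cup\{0\})\setminus Z$. There is a function $g_0$ of type $(Y,Y,p^m)$ with $g_0(0)=1$ and $\widehat{g_0}(0)=p^m$.
\end{prop}
\begin{proof}
For $T\in R$ let $L_T=\{(Ty,y)\,|\,y\in R\}$. Then $L_T^\perp=L_{-T}$. The function $\tau=\eta+\delta$ takes values $\pm1$ and has sum $1$. Define
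$$
g_0=\sum_{T\in R,\ T_{m-1}=0}\tau(T_0)\cdots\tau(T_{m-2})\,\one_{L_T}.
$$
By \eqref{X0}, $g_0$ vanishes outside $X_0\cup\{0\}$. Suppose that $x\in yR$ and $yR=z^jR$, where $0\le j\le m$. The equation $Ty=x$ prescribes $T_0,\dots,T_{m-j-1}$ and leaves the other coefficients of $T$ free. If $j=0$, then $g_0(x,y)$ is $\pm1$ when $\rho(x/y)=0$ and is $0$ otherwise. If $j\ge1$, then summing over the free coefficients gives $g_0(x,y)=\prod_{i<m-j}\tau(T_i)=\pm1$. Thus $g_0$ is $\pm1$ on $Y$ and zero elsewhere, and $g_0(0)=1$. Finally, $\widehat{g_0}(a,b)=p^mg_0(-a,b)$, and $Y$ is invariant under $(a,b)\mapsto(-a,b)$.
\end{proof}

Therefore every function $h$ of type $(Z,Z,p^m)$ yields an SHDS, by taking $g=g_0+h$.

\subsection{Admissible families}

\begin{df}
A family $\cP$ of $m$-dimensional subspaces of $W$ is \emph{admissible} if the sets $L^\times$, $L\in\cP$, partition $Z_0$, and the sets $(L^\perp)^\times$, $L\in\cP$, also partition $Z_0$.
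\end{df}

For $c\in\F_p$ let $\sigma_c(x,y)=(x+cz^{m-1}y,\,y)$.

\begin{prop}\label{switch}
Let $\cP$ be admissible and let $C=-C\subseteq\F_p^*$. Suppose that $\theta:\cP\times C\to\{\pm1\}$ satisfies $\sum_{c\in C}\theta(L,c)=0$ for each $L\in\cP$. Then
$$
h=\sum_{L\in\cP}\sum_{c\in C}\theta(L,c)\one_{\sigma_cL}
$$
has type $(Z_C,Z_C,p^m)$, and $h=\theta(L,c)$ on $\sigma_c(L^\times)$.
\end{prop}
\begin{proof}
The map $\sigma_c$ fixes every vector outside $W^\times$. So at such a vector each inner sum vanishes. Since $\sigma_c$ maps $Z_0$ onto $Z_c$, the sets $(\sigma_cL)^\times=\sigma_c(L^\times)$ partition $Z_C$. This proves the claims about the values of $h$. From $\langle\sigma_c\xi,\sigma_{-c}\alpha\rangle=\langle\xi,\alpha\rangle$ we get
$$
\widehat h=p^m\sum_{L\in\cP}\sum_{c\in C}\theta(L,c)\one_{\sigma_{-c}(L^\perp)},
$$
and the same argument applies to this sum.
\end{proof}

Put $U=1+zR$, $k=\lfloor m/2\rfloor$ and $I=z^{m-k}R$. Then $|U|=p^{m-1}$, $|I|=p^k$, $I\subseteq zR$ and $I^2=0$. A \emph{line} is a set $E=y+\F_pd$ with $y\in U$ and $0\ne d\in I$. A \emph{packing} is a set, possibly empty, of pairwise disjoint lines. For $\mu\in\F_p^*$ and $\lambda\in\F_p$ we have
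\begin{equation}\label{inv}
\frac1{\mu y+\lambda d}=\frac1{\mu y}-\frac{\lambda d}{\mu^2y^2}.
\end{equation}
Hence inversion maps the line $y+\F_pd$ onto the line $y^{-1}+\F_pdy^{-2}$, and it maps packings to packings.

For $y\in U$, $0\neq d\in I$ and $\kappa\in\F_p$ define
\begin{align*}
L(y)&=\{(x,\mu y)\,|\,\mu\in\F_p,\ \rho(x/y)=0\},\\
L(y,d,\kappa)&=\{(x,\mu y+\lambda d)\,|\,\mu,\lambda\in\F_p,\ \rho(xd/y^2)=\kappa\mu,\ \rho(x/y)=\kappa\lambda\}.
\end{align*}
Both subspaces have dimension $m$, because $y$ and $d$ are linearly independent.

Given a packing $\Pi$, fix a representation $y+\F_pd$ of each of its lines. Let $\cP(\Pi)$ consist of the $p$ subspaces $L(y,d,\kappa)$ for each of these lines, together with the subspaces $L(y)$ for the points $y\in U$ not covered by $\Pi$.

\begin{prop}\label{adm}
The family $\cP(\Pi)$ is admissible.
\end{prop}
\begin{proof}
For $E\subseteq U$ let $Z_0(E)$ be the set of $(x,y')\in Z_0$ with $y'\in\F_p^*E$. A partition of $U$ induces in this way a partition of $Z_0$. Clearly $L(y)^\times=Z_0(\{y\})$. By \eqref{inv}, a vector $(x,\mu y+\lambda d)$ with $\mu\ne0$ lies in $Z_0$ iff $\mu\rho(x/y)=\lambda\rho(xd/y^2)$. This holds iff the vector lies in $L(y,d,\kappa)$ for some $\kappa$, and then $\kappa=\rho(xd/y^2)/\mu$. So the $p$ sets $L(y,d,\kappa)^\times$ partition $Z_0(y+\F_pd)$. Hence the sets $L^\times$, $L\in\cP(\Pi)$, partition $Z_0$.

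It now suffices to prove that
$$
L(y)^\perp=L(y^{-1}),\qquad L(y,d,\kappa)^\perp=L(y^{-1},-dy^{-2},\kappa),
$$
since the annihilators then form a family of the same kind for the inverted packing. The first equality is immediate. For the second, take
$$
(x,\mu y+\lambda d)\in L(y,d,\kappa),\qquad (a,\mu'y^{-1}-\lambda'dy^{-2})\in L(y^{-1},-dy^{-2},\kappa).
$$
The conditions on $a$ are $\rho(ad)=-\kappa\mu'$ and $\rho(ay)=\kappa\lambda'$. So the product of the two vectors is
$$
\mu'\kappa\lambda-\lambda'\kappa\mu+\mu\kappa\lambda'-\lambda\kappa\mu'=0 .
$$
Both subspaces have dimension $m$, and the equality follows.
\end{proof}

\subsection{Counting the difference sets}

\begin{prop}\label{pack}
For $m\ge3$ there are at least $p^{kp^{m-3}}$ packings.
\end{prop}
\begin{proof}
Each point of $U$ lies on $r=(p^k-1)/(p-1)$ lines. So there are $prl$ lines in all, where $l=p^{m-3}$, and each line meets at most $pr$ lines (itself included). After $i<l$ disjoint lines have been chosen, at least $pr(l-i)$ lines are disjoint from all of them. Hence there are at least $(pr)^l\,l!$ sequences of $l$ disjoint lines, and at least $(pr)^l\ge p^{kl}$ packings.
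\end{proof}

Set
$$
b_1=\binom{p-1}{(p-1)/2}^{p^{m-1}},\qquad
b_2=\begin{cases}p^{\lfloor m/2\rfloor(p-1)p^{m-3}/2}&\text{if } m\ge3,\\ 1&\text{if } m<3.\end{cases}
$$

\begin{thm}\label{sets}
The group $V$ contains at least $\max(b_1,b_2)$ skew Hadamard difference sets.
\end{thm}
\begin{proof}
By Propositions~\ref{glue} and~\ref{g0}, it is enough to find this many functions of type $(Z,Z,p^m)$.

{\sc The bound $b_1$.} Apply Proposition~\ref{switch} with $C=\F_p^*$ to the family $\cP(\emptyset)$, which has $p^{m-1}$ members. There are $b_1$ choices of $\theta$, and they give distinct functions.

{\sc The bound $b_2$.} Let $m\geq3$. For each $c\in\{1,\dots,(p-1)/2\}$ choose a packing $\Pi_c$. Apply Proposition~\ref{switch} to $\cP(\Pi_c)$ and $C=\{c,-c\}$, taking
$$
\theta(L,c)=-\theta(L,-c)=\begin{cases}-1&\text{if $L$ is one of the subspaces } L(y,d,0),\\ \phantom{-}1&\text{otherwise.}\end{cases}
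$$
The sum $h$ of the resulting $(p-1)/2$ functions has type $(Z,Z,p^m)$. By Proposition~\ref{pack}, it remains to show that $h$ determines every $\Pi_c$.

For $y'\in U$ consider the set
$$
S(y')=\{x\in R\,|\,\rho(x/y')=0,\ h(\sigma_c(x,y'))=-1\}.
$$
It is empty if $y'$ is not covered by $\Pi_c$. Suppose that $y'$ lies on the line $E=y+\F_pd$ of $\Pi_c$. Since $I^2=0$, we have $d/y^2=d/y'^2$. So $S(y')$ is the subspace defined by $\rho(x/y')=\rho(xd/y'^2)=0$. Its annihilator under $\rho$, multiplied by $y'^2$, is $\F_py'+\F_pd$. This plane meets $U$ exactly in $E$. Thus $h$ determines $\Pi_c$.
\end{proof}

\section{Non-isomorphic translation designs}

The families just constructed are so large that a crude bound on the isomorphism classes is sufficient. We bound the automorphism group by a random distinguishing set, as Babai \cite{Ba} did for strongly regular graphs.

\begin{prop}\label{iso}
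Let $\cD$ be the design of an SHDS in $V$. There are at most $v^{2n\log_2v+1}$ skew Hadamard difference sets $D\subset V$ with $\Dev(D)\cong\cD$.
\end{prop}
\begin{proof}
For two distinct points of $\cD$, exactly $(v+1)/2$ of the $v$ blocks contain one and not the other. Choose $j=\lfloor2\log_2v\rfloor$ blocks independently at random. The expected number of pairs of points separated by none of them is less than $2^{-j}v^2/2<1$. Hence some $j$ blocks separate all pairs. An automorphism is determined by the images of these blocks, so $|\Aut(\cD)|\le v^j$.

Fix a point $o$ of $\cD$. If $\Dev(D)\cong\cD$, then, since translations act transitively, there is an isomorphism $\varphi:\Dev(D)\to\cD$ with $\varphi(0)=o$. Transporting the translations by $\varphi$ gives a homomorphism $\pi:V\to\Aut(\cD)$, and $D=\{x\,|\,\pi(x)(o)\in\varphi(D)\}$. There are at most $v^{jn}$ choices for $\pi$ and at most $v$ choices for the block $\varphi(D)$.
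\end{proof}

Together with Theorem~\ref{sets} this proves our first main result.

\begin{thm}\label{main1}
For every prime $p\equiv3\pmod4$ and every $v=p^n$ with $n=2m+1\ge3$,
$$
\cN(v)\ \ge\ \frac{\max(b_1,b_2)}{v^{2n\log_2v+1}} .
$$
\end{thm}

The denominator is $\exp(O(\log^3v))$, and $p^m=\sqrt{v/p}$. The binomial coefficient in $b_1$ is at least $2^{p/3}$ and at least $2^{p-1}/p$. For fixed $p$ and $m\to\infty$,
$$
\log b_2=\Bigl(\frac{p-1}{8p^{7/2}}+o(1)\Bigr)\sqrt v\,\log v .
$$
This gives the lower bounds stated in the Introduction.

\section{The lattice $\Lambda$ and an upper bound}

Let $N=(v-1)/(p-1)$ be the number of projective points of $V$.

\begin{thm}\label{main2}
The number of skew Hadamard difference sets in $V$ is at most
$$
\tfrac32\exp\bigl(100\pi(\ln N+2)^2Np^{-\beta}\bigr),
$$
where $\beta=\beta(p,n)$ is defined in \eqref{beta} below. We have $\beta\ge\sqrt n/60$, and $\beta>1/4$ if $n=3$. In particular, this number is $2^{o(N)}$ as $v\to\infty$ with $n\geq3$.
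\end{thm}

Let $H$ be the space of real functions on $V$ which satisfy $f(tx)=\eta(t)f(x)$ for all $t\in\F_p$. We give it the norm $\|f\|^2=\frac1{p-1}\sum_xf(x)^2$. Choosing one representative of each projective point identifies $H$ with $\R^N$, and identifies the group $H_\Z$ of its integer-valued functions with $\Z^N$. For $f\in H$ put $\Phi f=\widehat f/\gamma$. Then
\begin{equation}\label{Phi}
\Phi f(a)=\sum_{x}\eta(\langle a,x\rangle)f(x),
\end{equation}
where $x$ runs over the representatives. So $\Phi$ maps $H_\Z$ into itself. Define
$$
\Lambda=\{f\in H_\Z\,|\,\Phi f\in p^mH_\Z\}.
$$
This lattice has full rank and does not depend on the bilinear form. By Proposition~\ref{crit}, every SHDS is a vector of $\Lambda$ with $\|f\|^2=N$. (This divisibility condition is familiar; see, for example, \cite{CF2}.)

\subsection{The symmetry of $\Lambda$}

\begin{prop}\label{irr}
The group $GL(V)$ acts on $H$ by isometries, preserves $\Lambda$, and is irreducible on $H$.
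\end{prop}
\begin{proof}
A linear substitution permutes the values of $f$ and the values of $\widehat f$. This gives the first two claims. An operator on $H$ has a unique kernel $K(x,y)$, $x,y\ne0$, satisfying $K(sx,ty)=\eta(st)K(x,y)$. Suppose that the operator commutes with $GL(V)$, so that its kernel is invariant. If $x,y$ are independent, then some linear map sends $(x,y)$ to $(-x,y)$, whence $K(x,y)=0$. By transitivity, $K(x,x)$ is constant. So the operator is scalar. Applying this to the orthogonal projection onto an invariant subspace proves irreducibility.
\end{proof}

\subsection{The determinant of $\Lambda$}

Let $J$ be the set of integers $j$ with $0\le j\le v-1$ and $j\equiv(p-1)/2\pmod{p-1}$. Then $|J|=N$. Write $s(j)$ for the sum of the base $p$ digits of $j$, and put
\begin{equation}\label{beta}
t_j=\frac n2-\frac{s(j)}{p-1},\qquad \beta=\frac1N\sum_{j\in J}|t_j| .
\end{equation}
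Since $s(j)\equiv j\pmod{p-1}$, each $t_j$ with $j\in J$ is an integer. The map $j\mapsto v-1-j$ permutes $J$ and changes the sign of $t_j$.

\begin{prop}\label{det}
$\det(\Lambda)^{2/N}=p^\beta$.
\end{prop}
\begin{proof}
Identify $V$ with $\F_v$, carrying the form $\operatorname{tr}(ax)$, and regard $\psi$ as $p$-adically valued. Let $\mathcal O$ be the ring of integers of the unramified extension of $\mathbb Q_p$ of degree $n$. Let $\omega:\F_v^*\to\mathcal O^*$ be the Teichm\"uller character. The characters of $\F_v^*$ which restrict to $\eta$ on $\F_p^*$ are the $\omega^{-j}$, $j\in J$. Extended by zero, they form a basis of $H_\Z\otimes\mathcal O$, because $v-1$ is a unit of $\mathcal O$. We have
$$
\Phi\omega^{-j}=\frac{G_j}{\gamma}\,\omega^{j},\qquad\text{where }\ G_j=\sum_{x\ne0}\omega^{-j}(x)\psi(\operatorname{tr}x).
$$
So $\Phi$ is monomial in this basis. By Stickelberger's theorem \cite[Chapter 11]{BEW}, the $p$-adic valuation of $G_j$ is $s(j)/(p-1)$. The valuation of $\gamma$ is $1/2$. Hence the elementary divisors of $\Phi$ at $p$ are $p^{m-t_j}$, $j\in J$. The group $H_\Z/\Lambda$ is isomorphic to the image of $\Phi$ in $H_\Z/p^mH_\Z$. Therefore
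$$
\det\Lambda=[H_\Z:\Lambda]=\prod_{j\in J}p^{\max(t_j,0)}=p^{N\beta/2}.\qedhere
$$
\end{proof}

\subsection{Proof of Theorem~\ref{main2}}
The main inequality follows from Propositions~\ref{count}, \ref{irr} and~\ref{det}. It remains to estimate $\beta$.

If $n=3$, then $t_j\in\{0,\pm1\}$, and $t_j=1$ iff $s(j)=(p-1)/2$. There are $(p+1)(p+3)/8$ such $j$. Hence
$$
\beta=\frac{(p+1)(p+3)}{4(p^2+p+1)}>\frac14 .
$$

For general $n$, let $j_0,\dots,j_{n-2}$ be independent uniformly distributed digits, and let
$$
S=\sum_{i=0}^{n-2}S_i,\qquad S_i=\frac12-\frac{j_i}{p-1}.
$$
Every string of $n-1$ digits can be completed by a last digit to some $j\in J$, and then $t_j$ is an integer with $|t_j-S|\le1/2$. Since $p^{n-1}/N\ge2/3$, we obtain
$$
\beta\ge\tfrac23\max\bigl(\E|S|-\tfrac12,\ \Pr(|S|>\tfrac12)\bigr).
$$
Each $S_i$ is symmetric, $|S_i|\le1/2$, and $\E S_i^2\ge1/12$. So $\E S_i^4\le3(\E S_i^2)^2$, and consequently $\E S^4\le3(\E S^2)^2$. H\"older's inequality now gives
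\begin{equation}\label{holder}
\E|S|\ge\frac{(\E S^2)^{3/2}}{(\E S^4)^{1/2}}\ge\sqrt{\E S^2/3},
\end{equation}
so $\E|S|\ge\sqrt{n-1}/6$. Next, $\Pr(S_0+S_1>1/2)=(p^2-1)/(8p^2)\ge1/9$, and the sum of the remaining terms is non-negative with probability at least $1/2$. By symmetry, $\Pr(|S|>1/2)\ge1/9$. Thus
$$
\beta\ge\max\Bigl(\frac{\sqrt{n-1}}9-\frac13,\ \frac2{27}\Bigr)\ge\frac{\sqrt n}{60},
$$
where the second term is used for $n\le19$ and the first for $n\ge21$. Finally, $(n\log p)^2p^{-\sqrt n/60}\to0$ as $p^n\to\infty$. \qed

\section{Concluding remarks}

{\bf Partial difference sets.} Muzychuk suggested that his construction should have an analogue with Paley parameters, and this was carried out in \cite{CF1}. Our construction has such an analogue in every dimension $n\geq2$. If $p\equiv1\pmod4$, then $\gamma^2=p$, and the computations of Sections 3 and 4 remain valid after $-\delta$ is replaced by $\delta$ in $B(t)$. The function $f$ of Proposition~\ref{glue} then has transform $\pm\sqrt v$ away from $0$, so $f^{-1}(1)$ is a Paley type partial difference set. For any odd $p$, the function $g_0+h-M_{11}$ has type $(W\setminus\{0\},W\setminus\{0\},p^m)$, so it defines such a set in $W$. Hence, whenever $p^n\equiv1\pmod4$ and $n\ge2$, the group $\F_p^n$ contains at least $\max(b_1,b_2)$ Paley type partial difference sets, with $m=\lfloor n/2\rfloor$.

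\smallskip
{\bf Bent functions.} The proof of Theorem~\ref{main2} also works in characteristic $2$. For even $n$, consider the lattice of integer functions on $\F_2^n$ whose Walsh transform is divisible by $2^{n/2}$. It contains all bent functions, viewed as $\pm1$-vectors. It is preserved by translations and by multiplication by characters. These generate an irreducible group, since an operator commuting with all of them is diagonal with constant diagonal. The Walsh matrix has elementary divisors $2^j$ with multiplicities $\binom nj$. So the determinant of the lattice, raised to the power $2/2^n$, equals $2^{\E|S|}$, where $S$ is a sum of $n$ independent fair signs $\pm\frac12$. By \eqref{holder} and Proposition~\ref{count}, there are at most
$$
\exp\bigl(O(n^2\,2^{\,n-\sqrt{n/12}})\bigr)=2^{o(2^n)}
$$
bent functions in $n$ variables. The earlier bounds known to us, such as \cite{Po}, have the form $2^{c2^n}$ with $c>0$.

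\smallskip
{\bf Open questions.} It is natural to ask whether $\log\cN(v)=v^{1/2+o(1)}$ for fixed $p$, and whether $\log\cN(p^3)=p^{1+o(1)}$. We have proved only the lower bounds in these statements. Independent sign changes on disjoint sets cannot refute them. Indeed, if $f\ne f'$ are two SHDS, then $\Phi\bigl(\frac{f-f'}2\bigr)$ takes a value $\pm p^m$. By \eqref{Phi}, $f$ and $f'$ differ on at least $p^m$ projective points, so at most $N/p^m<\frac32p^m$ such changes are available. Our results also leave open the conjecture that an abelian group with an SHDS is elementary abelian \cite[Problem 14]{EKLO}.

\end{document}
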